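\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Homogeneous solenoidal manifolds, finite covers and their smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\CAT}{\mathrm{CAT}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}

\begin{abstract}
We show that a homogeneous continuum which is locally the product of
$\R^{n}$ and a Cantor set is the inverse limit of a tower of finite covers
of a closed topological manifold. Clark and Hurder proved this in the
presence of a smooth structure along the leaves. We then show, in every
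dimension, that the smooth and piecewise linear structures on such a limit
come from a finite level of the tower. This gives a version of the
Hauptvermutung for homogeneous solenoidal manifolds and decides two
conjectures of Verjovsky, each of which holds after a correction. In
particular, we construct closed aspherical manifolds with residually finite
fundamental group whose universal solenoids cannot be smoothed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Spaces which are locally the product of a Euclidean space and a Cantor set
arise as attractors, as spaces of tilings and as minimal sets of foliations.
Sullivan \cite{Su2} calls them solenoidal manifolds; they are also known as
matchbox manifolds. Verjovsky's survey \cite{Ve} is a good introduction.

The most symmetric examples are inverse limits of towers of finite regular
covers of a closed manifold. McCord \cite{Mc} showed that these are
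homogeneous, meaning that the homeomorphism group is transitive. The
converse was proved in dimension one by Aarts, Hagopian and Oversteegen
\cite{AHO}, and for spaces already known to be inverse limits of covers by
Fokkink and Oversteegen \cite{FO}. Clark and Hurder \cite{CH} proved it in
all dimensions for solenoidal manifolds which are smooth along the leaves.
Their argument uses a leafwise Riemannian metric.

This raises the question of the existence and uniqueness of such smooth
structures. In \cite[Examples 1 and 2]{Ve}, Verjovsky asks for a version of
the Hauptvermutung for solenoidal manifolds and makes two conjectures. The
first is that the $p$-adic solenoid over the mapping torus of an exotic
diffeomorphism of $S^{6}$ is not diffeomorphic to the one over
$S^{6} \times S^{1}$. The second concerns the universal solenoid of a
manifold, which is the inverse limit of all of its finite covers. It
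predicts a non-triangulable closed aspherical manifold with residually
finite fundamental group whose universal solenoid has non-triangulable
leaves, and therefore has no smooth structure. Our aims are to remove the
smoothness hypothesis from the theorem of Clark and Hurder, to classify the
structures on the resulting spaces and to decide these two conjectures.

The idea can be seen in the Cantor set itself. A continuous real function of
a sequence of binary digits is close to one which depends on finitely many
digits. Likewise, a continuous real function on the dyadic solenoid is close
to one which is pulled back from one of the circles in the tower: we discard
the late digits in each chart and patch with a partition of unity. We would
like to do the same with the changes of coordinates of an atlas. These are
families of homeomorphisms, so they cannot be added. The deformation theorem
of \v{C}ernavski\u{\i} and Edwards--Kirby takes the place of the partition
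of unity, and it is valid in every dimension, including four.

Section \ref{towers} contains the definitions. An atlas in which the late
digits have been discarded is called transversally locally constant, a term
we borrow from Sullivan's work on Riemann surface laminations \cite{Su1}.

In section \ref{atlas}, we show that every compact solenoidal manifold has
such an atlas (\ref{atlas:30}) and that it is unique up to isotopy
(\ref{atlas:20}). In the smooth case, closely related transverse structures
were constructed by different methods in \cite{ALM} and \cite{CHL}.

Section \ref{homog} treats homogeneous spaces. We prove that each one is the
limit of a tower of covers (Theorem \ref{homog:40}). As in \cite{AHO} and
\cite{CH}, homogeneity enters through a theorem of Effros.

In section \ref{struct}, we show that isomorphisms between limits of towers
(\ref{struct:10}) and structures on them (\ref{struct:30}) are detected at a
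finite level. In dimension at least five, it follows that there is a single
obstruction to a piecewise linear structure, in \v{C}ech cohomology of degree
four, and that these structures are classified by \v{C}ech cohomology of
degree three (\ref{struct:50}).

The last two sections give examples. In section \ref{exotic}, we find that
the first conjecture holds exactly when the order of the diffeomorphism, up
to isotopy, is not a power of $p$ (\ref{exotic:20}). We also show that the
Hauptvermutung fails for homogeneous solenoidal manifolds. Section
\ref{asph} deals with the second conjecture. In the dimensions concerned,
its assertion about leaves is false, since a contractible manifold of
dimension at least five can be smoothed. Its conclusion is nevertheless true
(Theorem \ref{asph:40}). The proof applies the method of Davis and Hausmann
\cite{DH} to a cohomology class which, by a theorem of Deligne, survives in
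every finite cover.

We do not classify the structures on solenoidal manifolds which are not
limits of towers. For those, we obtain only the results of section
\ref{atlas}.

\textbf{A reader's guide:} Sections \ref{towers} and \ref{atlas} are used
throughout. A reader interested in continua may then stop after section
\ref{homog}. A reader interested in manifolds may go directly to section
\ref{struct}.

\section{Solenoidal manifolds and towers}
\label{towers}

In this section, we introduce our spaces and three kinds of atlas on them.
Throughout, $n \geq 1$ and manifolds are topological unless we say
otherwise.

\begin{defn}
\label{towers:10}
A \emph{chart} on a space $M$ is a homeomorphism from an open subset of $M$
onto $U \times T$, where $U \subseteq \R^{n}$ is open and connected and $T$
is a Cantor set. Its domain is a \emph{box} and the sets corresponding to
$U \times \{ t \}$ are \emph{plaques}. A \emph{solenoidal $n$-manifold} is a
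separable metrizable space which is covered by boxes.
\end{defn}

We will often identify a box with $U \times T$. As $T$ is totally
disconnected, a path in a box stays in one plaque. For the same reason, near
any point a change of charts has the form
\begin{equation}
\label{change}
(u,t) \mapsto (\lambda_{t}(u), \tau(t)).
\end{equation}

\begin{defn}
\label{towers:20}
An atlas on a solenoidal manifold is
\begin{enumerate}
\item \emph{smooth} if the maps $\lambda_{t}$ in \eqref{change} are smooth
and all their derivatives are continuous in $(u,t)$,
\item \emph{transversally locally constant}, or \emph{TLC}, if near each
point $\lambda_{t}(u)$ is independent of $t$,
\item \emph{piecewise linear}, or \emph{PL}, if it is TLC and the maps
$\lambda_{t}$ are piecewise linear.
\end{enumerate}
Two TLC atlases \emph{agree} on an open set if their union is TLC there.
Given a TLC atlas on $M$, a continuous map from $M$ to any space is
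\emph{TLC} if, near each point, it is independent of $t$.
\end{defn}

Whether two TLC atlases agree near a point can be checked with one chart
from each. A \emph{smooth structure} is a maximal smooth atlas, and
similarly for PL. We write CAT for either of these two categories. Two CAT
structures on $M$ are \emph{isotopic} if one is carried to the other by a
homeomorphism isotopic to the identity. They are \emph{concordant} if there
is a CAT structure on $M \times \R$ which is the product of the first with
$\R$ near $M \times (-\infty, 0]$, and the product of the second with $\R$
near $M \times [1, \infty)$. Isotopic structures are concordant. We write
$\cS_{\CAT}(M)$ for the set of concordance classes, and use the same notation
for ordinary manifolds.

\begin{defn}
\label{towers:30}
A \emph{tower} is a sequence
$N_{0} \leftarrow N_{1} \leftarrow N_{2} \leftarrow \cdots$
of closed connected $n$-manifolds and covering maps of degree at least two.
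Its \emph{limit} is $M = \varprojlim N_{k}$, and $p_{k}: M \rightarrow N_{k}$
denotes the projection. It is a \emph{CAT tower} if the manifolds have CAT
structures and the maps are local isomorphisms.
\end{defn}

If $U \subseteq N_{k}$ is an open coordinate ball, then $p_{k}^{-1}(U)$ is a
box $U \times T$ in which $p_{k}$ is the projection to $U$. These boxes form
a base for the topology. They also form a TLC atlas, which we call
\emph{canonical}. In the same way, a CAT structure on $N_{k}$ pulls back to
one on $M$.

If $\pi_{1}(N)$ is infinite and residually finite, we may choose a tower over
$N$ which is cofinal among the pointed finite covers of $N$. Its limit is the
\emph{universal solenoid} $\widehat{N}$. It does not depend on this choice,
and it is unchanged if $N$ is replaced by a finite cover. Its \emph{leaves},
which are its path components with the topology given by the plaques, are
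copies of the universal cover of $N$.

\begin{lemma}
\label{towers:40}
Let $M$ be the limit of a tower, with its canonical atlas.
\begin{enumerate}
\item Every TLC map defined on $M$ factors through some $p_{k}$.
\item If a CAT atlas on $M$ is TLC and agrees with the canonical atlas, then
its structure is pulled back from a CAT structure on some $N_{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, cover $M$ by finitely many boxes $p_{j}^{-1}(U)$ on which
the map is independent of $t$. If $k \geq j$, then $p_{j}^{-1}(U)$ is a finite
union of boxes $p_{k}^{-1}(U')$, so we may take a single value of $k$ for all
of them. The map is then constant on the fibres of $p_{k}$.

For the second part, we find in the same way a cover by boxes
$p_{k}^{-1}(U_{i})$ on each of which some chart of the given atlas has the form
$(u,t) \mapsto (\lambda_{i}(u), \tau_{i}(t))$. The maps
$\lambda_{i}: U_{i} \rightarrow \R^{n}$ are charts on $N_{k}$. Their changes of
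coordinates occur in the given atlas, so they are CAT.
\end{proof}

\section{Locally constant atlases}
\label{atlas}

We now prove that TLC atlases exist and are essentially unique. We use the
following standard form of the deformation theorem
\cite[Theorem 5.1]{EK}; see also \cite{Ce}. Spaces of maps have the
compact-open topology.

\begin{thm}[\cite{EK}]
\label{atlas:10}
Let $U, V \subseteq \R^{n}$ be open and let $C \subseteq U$ and
$D \subseteq V$ be compact. Consider the space of embeddings
$e: U \rightarrow \R^{n}$ which are the identity on $U \cap V$. There are a
neighbourhood $\mathcal{N}$ of the inclusion in this space, a compact set
$C' \subseteq U$ and homeomorphisms $e_{s}$ of $\R^{n}$, depending continuously
on $(e,s)$ in $\mathcal{N} \times [0,1]$, such that
\begin{enumerate}
\item $e_{s}$ is the identity if $s=0$ or if $e$ is the inclusion,
\item $e_{1} = e$ on $C$,
\item $e_{s}$ is the identity on $D$ and outside $C'$.
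\end{enumerate}
\end{thm}

The same statement holds for smooth embeddings and diffeomorphisms, with the
topology of local uniform convergence of all derivatives. In that case we
simply take $e_{s}(u) = u + s \chi(u)(e(u)-u)$, where $\chi$ is smooth, has
compact support in $U$ and equals $1$ on $C$.

\begin{prop}
\label{atlas:20}
Let $\cA$ and $\cB$ be TLC atlases on a solenoidal manifold $M$ which agree
near a closed set $D$, and let $K \subseteq M$ be compact. There is a
compactly supported isotopy $h_{s}$, $0 \leq s \leq 1$, starting at the
identity and fixing a neighbourhood of $D$, such that $\cA$ agrees near
$D \cup K$ with the image of $\cB$ under $h_{1}$. If $\cA \cup \cB$ is a smooth
atlas, then the $h_{s}$ may be taken to be diffeomorphisms.
\end{prop}

\begin{proof}
First suppose that $K = C \times T$ in a box $U \times T$ of $\cA$, and that
this box lies in the domain of a chart $\psi$ of $\cB$. We will prove this
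case with an isotopy which is as small as we please. As $U$ is connected, we
have $\psi(u,t) = (\lambda_{t}(u), \tau(t))$ on the whole box, where each
$\lambda_{t}$ is an open embedding. Choose a compact neighbourhood $C_{1}$ of
$C$ and an open set $U' \supseteq C_{1}$ with compact closure in $U$.

Fix $t_{0}$ in $T$ and let
\[
D_{0} = \{ u \in \overline{U'} \mid (u,t_{0}) \in D \}.
\]
This set is compact and the atlases agree near $D_{0} \times \{ t_{0} \}$. Hence
there are an open set $V$, with $D_{0} \subseteq V \subseteq U$, and a clopen
neighbourhood $T_{0}$ of $t_{0}$ such that $\lambda_{t} = \lambda_{t_{0}}$ on $V$,
for all $t$ in $T_{0}$. Choose a compact neighbourhood $D_{1} \subseteq V$ of
$D_{0}$. By shrinking $T_{0}$, we may assume that
\[
D \cap (\overline{U'} \times T_{0}) \subseteq \mathrm{int}(D_{1}) \times T_{0}
\]
and that $\lambda_{t}(\overline{U'}) \subseteq \lambda_{t_{0}}(U)$, for all $t$ in
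$T_{0}$. The embeddings
\[
e^{t} = \lambda_{t_{0}}^{-1} \circ \lambda_{t} : U' \rightarrow \R^{n}
\]
are then defined and are the identity on $U' \cap V$. They depend
continuously on $t$, and $e^{t_{0}}$ is the inclusion.

Apply Theorem \ref{atlas:10} to $U', V, C_{1}, D_{1}$ and shrink $T_{0}$ again,
so that every $e^{t}$ lies in $\mathcal{N}$. On $U \times T_{0}$, define
\[
h_{s}(u,t) = (e^{t}_{s}(u), t).
\]
This isotopy has compact support in $U' \times T_{0}$ and fixes
$D_{1} \times T_{0}$, so it is the identity near $D$. It becomes arbitrarily small
as $T_{0}$ shrinks. In particular, we may assume that
$h_{1}(\mathrm{int}(C_{1}) \times T_{0})$ contains $C \times T_{0}$. For $u$ in
$C_{1}$, we have $\lambda_{t}(u) = \lambda_{t_{0}}(e_{1}^{t}(u))$, and so
\[
\psi \circ h_{1}^{-1}(v,t) = (\lambda_{t_{0}}(v), \tau(t))
\]
near $C \times T_{0}$. This is the required agreement. Finitely many of the sets
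$T_{0}$ cover $T$. We refine them to a clopen partition and, over each piece,
use the isotopy belonging to a set which contains it. This finishes the
special case.

In general, cover $K$ by finitely many sets $K_{i} = C_{i} \times T_{i}$ in
boxes $B_{i}$ obtained by restricting charts of $\cA$, where $B_{i}$ has
compact closure in the domain of a chart of $\cB$. Apply the special case to
each $K_{i}$ in turn, with $D$ replaced by
$D \cup K_{1} \cup \cdots \cup K_{i-1}$ and $\cB$ replaced by its current image.
If the isotopies are small enough, each $\overline{B_{j}}$ remains in the
domain of a chart of this image, so the induction continues.

In the smooth case, we use the smooth version of Theorem \ref{atlas:10}.
\end{proof}

\begin{cor}
\label{atlas:30}
Let $F$ be a closed subset of a solenoidal manifold $M$ such that $M - F$ has
compact closure. Every TLC atlas defined near $F$ coincides, near $F$, with a
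TLC atlas on $M$. If $M$ has a smooth structure containing the given atlas,
the new atlas may be chosen within that structure. In particular, every
compact solenoidal manifold has a TLC atlas.
\end{cor}

\begin{proof}
The space $M$ is the union of $F$ and finitely many compact sets, each lying
in a box. By induction, it is enough to extend the atlas over one such set
$F'$, lying in a box $O'$. Let $\cA$ be the given atlas, defined on an open set
$O \supseteq F$. The single chart on $O'$ is a TLC atlas $\cB$.

Apply Proposition \ref{atlas:20} in $O \cap O'$, with $K = F \cap F'$ and $D$
empty, and extend the isotopy to $O'$ by the identity. After replacing $\cB$
by its image, the two atlases agree on an open set $G \supseteq F \cap F'$.
The closed sets $F - G$ and $F' - G$ are disjoint, so they have disjoint open
neighbourhoods $G_{1} \subseteq O$ and $G_{2} \subseteq O'$. We use $\cA$ on
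$G \cup G_{1}$ and $\cB$ on $G \cup G_{2}$. These two sets meet in $G$, so the
result is TLC.
\end{proof}

\section{Homogeneous spaces}
\label{homog}

For this section, $M$ is a compact, connected, homogeneous solenoidal
$n$-manifold with a metric $d$. We fix a TLC atlas, which exists by Corollary
\ref{atlas:30}. We will use the following consequence of Effros' theorem
\cite{Ef}: for every $\epsilon > 0$ there is $\delta > 0$ such that, whenever
$d(x,y) < \delta$, some homeomorphism of $M$ takes $x$ to $y$ and moves every
point less than $\epsilon$.

There are many TLC functions. Take a box $U \times T$, a compactly supported
continuous function $\chi$ on $U$ and a clopen set $T' \subseteq T$. Then
$\chi(u) 1_{T'}(t)$, extended by zero, is TLC. Countably many of these
functions separate the points of $M$. Finitely many of them, obtained by
cutting off the coordinates of $u$ in finitely many boxes, form a map of the
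following kind.

\begin{defn}
\label{homog:10}
A map $c: M \rightarrow \R^{m}$ is \emph{admissible} if every point lies in a
box on which $c(u,t) = \bar{c}(u)$, with $\bar{c}$ continuous and injective.
Given such a map, we write $x \sim y$ if
\[
\{ c \circ \alpha \mid \alpha \text{ is a path starting at } x \}
= \{ c \circ \beta \mid \beta \text{ is a path starting at } y \}.
\]
We call $\beta$ a \emph{companion} of $\alpha$ if
$c \circ \beta = c \circ \alpha$.
\end{defn}

Clearly $\sim$ is an equivalence relation, and $x \sim y$ implies
$c(x) = c(y)$. As $c$ is injective on small plaques, a companion is determined
by its starting point. By concatenating paths, we deduce the following: if
$\alpha(0) \sim \beta(0)$ and $\beta$ is a companion of $\alpha$, then
$\alpha(1) \sim \beta(1)$.

\begin{lemma}
\label{homog:20}
If $c$ is admissible, there is $\delta > 0$ such that $d(x,y) < \delta$ and
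$c(x) = c(y)$ imply $x \sim y$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many compact sets $K_{i}$, each contained in a box $B_{i}$
as in Definition \ref{homog:10}. For $x = (u,t)$ and $z = (u',t')$ in $B_{i}$,
let $[x,z]_{i} = (u,t')$. Since the atlas is TLC, each point of
$K_{i} \cap K_{j}$ has a neighbourhood such that $[x,z]_{i} = [x,z]_{j}$, for all
$x$ and $z$ in it. By compactness, there is $\epsilon > 0$ such that the rule
\[
[x,z] = [x,z]_{i}, \text{ for } x \text{ in } K_{i},
\]
defines a continuous map on the set of pairs with $d(x,z) < \epsilon$. We have
$c([x,z]) = c(x)$, and $[x,z] = z$ whenever $c(x) = c(z)$.

Let $\delta$ be given by Effros' theorem. Suppose that $d(x,y) < \delta$ and
$c(x) = c(y)$, and let $h$ take $x$ to $y$ while moving every point less than
$\epsilon$. If $\alpha$ is a path starting at $x$, then
\[
\beta(s) = [\alpha(s), h(\alpha(s))]
\]
is a companion of $\alpha$ which starts at $[x,y] = y$. The same argument
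applies with $x$ and $y$ exchanged.
\end{proof}

\begin{prop}
\label{homog:30}
If $c$ is admissible, then $N = M/\!\sim$ is a closed connected $n$-manifold.
Each point of $M$ lies in a box $U \times T$ on which the quotient map is the
projection to $U$ followed by an open embedding of $U$ in $N$.
\end{prop}

\begin{proof}
Call a box \emph{good} if it is as in Definition \ref{homog:10}, has diameter
less than $\delta$ and $U$ is a ball. By Lemma \ref{homog:20}, two points of a
good box are equivalent if and only if they have the same coordinate $u$.

We need one observation. Let $E$ be a closed ball with centre $x$ in a plaque
of a good box. On the boundary of $E$, the values of $c$ are bounded away from
$c(x)$. So a path which starts in the interior of $E$, and along which $c$
stays close enough to $c(x)$, cannot leave $E$.

We first show that the quotient map is open. Let $x \sim y$ and let $O$ be a
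neighbourhood of $x$. Choose $E \subseteq O$ as above. Any point of a small
good box about $y$ is equivalent to a point $y'$ in the plaque of $y$. Join $y$
to $y'$ within that plaque. If the box is small enough, the companion starting
at $x$ stays in $E$, and its endpoint is equivalent to $y'$. Hence the set of
points equivalent to points of $O$ contains a neighbourhood of $y$.

Next, we show that the relation is closed. Suppose that $x_{i} \sim y_{i}$,
$x_{i} \rightarrow x$ and $y_{i} \rightarrow y$. Then $c(x) = c(y)$. Using good
boxes, we may assume that $x_{i}$ is in the plaque of $x$ and $y_{i}$ is in the
plaque of $y$. Join $x_{i}$ to $x$ by a segment. For large $i$, the companion
starting at $y_{i}$ stays in a ball about $y$ in its plaque. It ends at a point
where $c$ has the value $c(y)$, and this point must be $y$. Thus $x \sim y$.

It follows that $N$ is compact, connected and metrizable. For a good box, the
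induced map $U \rightarrow N$ is continuous, injective and open, which
completes the proof.
\end{proof}

\begin{thm}
\label{homog:40}
Every compact, connected, homogeneous solenoidal manifold is homeomorphic to
the limit of a tower. The covering maps may be taken to be regular.
\end{thm}

\begin{proof}
Choose an admissible map $c_{0}$ and TLC functions $g_{1}, g_{2}, \ldots$ which
separate points. Each map $c_{k} = (c_{0}, g_{1}, \ldots, g_{k})$ is admissible.
Let $N_{k}$ be its quotient. The relations become finer as $k$ increases, so
there are maps $N_{k+1} \rightarrow N_{k}$. By Proposition \ref{homog:30}, these
are local homeomorphisms of closed connected manifolds, and hence finite
covers.

The map $M \rightarrow \varprojlim N_{k}$ is injective because the $c_{k}$
separate points, and it is surjective by compactness. So it is a
homeomorphism. As $M$ is not a manifold, infinitely many of the covers have
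degree at least two, and a subsequence is a tower.

The last statement now follows from the theorem of Fokkink and Oversteegen
\cite{FO} that a homogeneous limit of a tower is homeomorphic to the limit of
a tower of regular covers.
\end{proof}

\section{Isomorphisms and structures}
\label{struct}

We return to arbitrary towers. We call two towers $(N_{k})$ and $(N'_{l})$
\emph{interleaved} if there are increasing sequences of indices and covering
maps
\[
N'_{l_{1}} \leftarrow N_{k_{1}} \leftarrow N'_{l_{2}} \leftarrow N_{k_{2}}
\leftarrow \cdots
\]
such that the composition of any two consecutive maps is the map given by the
relevant tower.

\begin{thm}
\label{struct:10}
The limits of two towers of $n$-manifolds are homeomorphic if and only if the
towers are interleaved. The limits of two CAT towers are CAT isomorphic if and
only if the towers are interleaved by local CAT isomorphisms.
\end{thm}

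\begin{proof}
An interleaving clearly induces an isomorphism of the limits. Conversely, let
$g: M \rightarrow M'$ be an isomorphism. We may assume that $g$ pulls the
canonical atlas of $M'$ back to one which agrees with that of $M$. In the PL
case, this holds by definition. In the other two cases, we arrange it with
Proposition \ref{atlas:20}, taking $K = M$ and $D$ empty.

For each $l$, the map $p'_{l} \circ g$ is now TLC. By Lemma \ref{towers:40}, it
equals $q \circ p_{k}$, for some $k$ and some $q: N_{k} \rightarrow N'_{l}$. The map
$q$ is a local isomorphism, as we see by restricting to a plaque, and so it is
a cover. Applying this to $g$ and $g^{-1}$ alternately gives the sequence of
maps. Their compositions are as required because the projections are
surjective.
\end{proof}

\begin{cor}
\label{struct:20}
Two universal solenoids $\widehat{N}$ and $\widehat{N'}$ are homeomorphic if and
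only if $N$ and $N'$ have homeomorphic finite covers. The same holds in the
smooth and PL categories.
\end{cor}

We turn to the structures on a fixed limit. There is no restriction on the
dimension in the next result.

\begin{thm}
\label{struct:30}
Let $M$ be the limit of a tower $(N_{k})$. Every CAT structure on $M$ is
isotopic to one pulled back from some $N_{k}$. In particular, $M$ has a CAT
structure if and only if some $N_{k}$ does. Moreover, pulling back defines a
bijection
\[
\varinjlim \cS_{\CAT}(N_{k}) \rightarrow \cS_{\CAT}(M).
\]
\end{thm}

\begin{proof}
A CAT structure contains a TLC atlas: by definition in the PL case, and by
Corollary \ref{atlas:30} in the smooth case. The topological case of
Proposition \ref{atlas:20} gives an isotopy carrying this atlas to one which
agrees with the canonical atlas. The image is still a CAT atlas, so Lemma
\ref{towers:40} applies. This proves the first statement and the surjectivity.

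For injectivity, suppose that two structures on $N_{j}$ have concordant
pull-backs. Let $F = M \times (\R - (0,1))$. Near $F$, the concordance has a TLC
atlas consisting of the products of the pulled-back charts with intervals. We
extend it to a TLC atlas within the concordance, using Corollary
\ref{atlas:30} in the smooth case. Near $F$, it agrees with the product of the
canonical atlas with $\R$.

By Proposition \ref{atlas:20}, with $D = F$ and $K = M \times [0,1]$, we can make
these two atlases agree everywhere without changing the concordance near $F$.
Now repeat the proof of part 2 of Lemma \ref{towers:40}, covering
$M \times [0,1]$ by finitely many sets $p_{k}^{-1}(U) \times J$, with $J$ an open
interval and $k \geq j$. We obtain a concordance on $N_{k} \times \R$ between the
lifts of the two structures.
\end{proof}

To make this computable, we recall the results of Kirby and Siebenmann.

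\begin{thm}[{\cite[Essay IV]{KS}}]
\label{struct:40}
Let $N$ be a manifold without boundary of dimension at least five.
\begin{enumerate}
\item $N$ has a CAT structure if and only if its stable tangent microbundle
does. In the PL case, the only obstruction is a class $\Delta(N)$ in
$H^{4}(N; \Z/2)$.
\item A choice of PL structure identifies $\cS_{\PL}(N)$ with $H^{3}(N; \Z/2)$.
A choice of smooth structure identifies the concordance classes of smooth
structures with $[N, \TOP/\mathrm{O}]$.
\end{enumerate}
The class and the identifications are natural under covering maps and open
inclusions.
\end{thm}

The \v{C}ech cohomology of the limit $M$ of a tower is the direct limit of the
cohomology groups of the $N_{k}$. We let $\Delta(M) = p_{0}^{*}\Delta(N_{0})$. The
last two theorems then give the following. By Theorem \ref{homog:40}, it
applies to every compact, connected, homogeneous solenoidal manifold of
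dimension at least five.

\begin{cor}
\label{struct:50}
Let $M$ be the limit of a tower of $n$-manifolds, with $n \geq 5$.
\begin{enumerate}
\item $M$ has a PL structure if and only if $\Delta(M) = 0$ in
$\check{H}^{4}(M; \Z/2)$.
\item In that case, $\cS_{\PL}(M)$ is in bijection with $\check{H}^{3}(M; \Z/2)$.
\item If $M$ has a smooth structure, the concordance classes of smooth
structures are in bijection with $\varinjlim \, [N_{k}, \TOP/\mathrm{O}]$.
\end{enumerate}
\end{cor}

\section{Exotic solenoids}
\label{exotic}

We begin with the first of Verjovsky's conjectures. For $n \geq 5$, let
$\Theta_{n}$ be the group of oriented homotopy $n$-spheres \cite{KM}. For
$\Sigma$ in $\Theta_{n}$, we define
\[
E(\Sigma) = (S^{n-1} \times S^{1}) \, \# \, \Sigma.
\]
If $\Sigma$ is obtained by gluing two discs with an orientation-preserving
diffeomorphism $f$ of $S^{n-1}$, then $E(\Sigma)$ is the mapping torus of $f$.
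It is homeomorphic to $S^{n-1} \times S^{1}$, and its unique connected cover of
degree $m$ is $E(m\Sigma)$. For a prime $p$, let $M_{p}(\Sigma)$ be the limit of
the smooth tower of covers of degree $p^{k}$. Up to homeomorphism, it is
independent of $\Sigma$.

\begin{thm}
\label{exotic:10}
The solenoids $M_{p}(\Sigma)$ and $M_{p}(\Sigma')$ are diffeomorphic if and only if
$p^{k}\Sigma = \pm p^{l}\Sigma'$, for some $k, l \geq 0$.
\end{thm}

\begin{proof}
If the condition holds, then $E(p^{k}\Sigma)$ and $E(p^{l}\Sigma')$ are
diffeomorphic, and hence so are the towers above them.

Suppose that the solenoids are diffeomorphic. By Theorem \ref{struct:10}, some
$E(p^{k}\Sigma)$ smoothly covers some $E(p^{j}\Sigma')$, and a map of the second
tower factors through this cover. Its degree is therefore a power of $p$, and
$E(p^{k}\Sigma)$ is diffeomorphic to some $E(p^{l}\Sigma')$.

It remains to recall the classical fact that $E(\Sigma)$ determines $\Sigma$ up
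to sign. An embedded circle which generates the fundamental group is isotopic
to $\{ * \} \times S^{1}$, chosen away from the connected sum. Surgery on this
circle in $S^{n-1} \times S^{1}$ gives $S^{n}$ with either framing, because a change
of framing extends over the complementary $D^{n-1} \times S^{1}$. So surgery on
any such circle in $E(\Sigma)$ gives $\Sigma$.
\end{proof}

The group of isotopy classes of orientation-preserving diffeomorphisms of
$S^{6}$ is $\Theta_{7} \cong \Z/28$. Taking $\Sigma' = 0$, we obtain the following.

\begin{cor}
\label{exotic:20}
Let $f$ be an orientation-preserving diffeomorphism of $S^{6}$. The $p$-adic
solenoid over its mapping torus is diffeomorphic to the one over
$S^{6} \times S^{1}$ if and only if the order of $f$ in $\Z/28$ is a power of $p$.
If $f$ is a generator, the two are not diffeomorphic for any prime.
\end{cor}

A PL structure on a homogeneous solenoid need not be unique, even up to
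isomorphism.

\begin{prop}
\label{exotic:30}
For each $n \geq 5$, there are two compact, connected, homogeneous PL solenoidal
$n$-manifolds which are homeomorphic, but not PL isomorphic.
\end{prop}

\begin{proof}
We use the classification of fake tori due to Hsiang--Shaneson and Wall
\cite[\S 15A]{Wa}, in the following form (see \cite{KS}): the PL structure on
$\R^{n}/\Z^{n}$ corresponding to $a$ in $H^{3}(\R^{n}/\Z^{n}; \Z/2)$ gives a manifold
PL isomorphic to the standard torus only if $a = 0$. Consider the tower
$\R^{n}/3^{k}\Z^{n}$, whose limit is a compact group. We pull back the standard
structure, and also one with $a \neq 0$. If the results were PL isomorphic then,
by Theorem \ref{struct:10}, some manifold in the second tower would be a PL cover
of a standard torus, and so would be standard. But $a$ remains non-zero in every
cover of odd degree.
\end{proof}

Finally, Theorem \ref{struct:30} also gives information in dimension four.

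\begin{prop}
\label{exotic:40}
There is a homogeneous solenoidal $4$-manifold $M$, the limit of a tower, which has
$\Delta(M) = 0$ and has no smooth structure.
\end{prop}

\begin{proof}
Let $N$ be the connected sum of $S^{3} \times S^{1}$ with two copies of Freedman's
$E_{8}$-manifold \cite{Fr}, so that $\Delta(N) = 0$. Its cover of degree $m$ has an
even, positive definite intersection form of rank $16m$. By Donaldson's theorem
\cite{Do}, a definite intersection form of a closed oriented smooth $4$-manifold
is diagonalizable, whatever the fundamental group. So no finite cover of $N$ is
smoothable, and we may take the limit of any tower over $N$.
\end{proof}

\section{Aspherical manifolds}
\label{asph}

By Theorem \ref{struct:30}, the universal solenoid of $N$ has no PL structure
exactly when no finite cover of $N$ has one. We therefore need a
Kirby--Siebenmann class which survives in every finite cover, although the
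fundamental group is residually finite. Let us call a cohomology class of a space
\emph{persistent} if its pull-back to every connected finite cover is non-zero.

\begin{lemma}
\label{asph:10}
There are a compact, connected, aspherical smooth manifold with boundary $P$,
having residually finite fundamental group, and a class $a$ in $H^{4}(P; \Z)$ whose
reduction modulo two is persistent.
\end{lemma}

\begin{proof}
The preimage of $Sp_{4}(\Z)$ in the universal cover of $Sp_{4}(\R)$ is a central
extension of $Sp_{4}(\Z)$ by an infinite cyclic group $Z$. Deligne \cite{De} proved
that each of its subgroups of finite index contains $2Z$. Let $e$ in
$H^{2}(Sp_{4}(\Z); \Z)$ be the class of the extension. It is a well-known consequence
that $e$ is not divisible by four on any subgroup of finite index. Otherwise, the
induced extension by $Z/4Z$ would split over that subgroup, and the preimage of a
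splitting would have finite index and meet $Z$ in $4Z$.

Take a torsion-free subgroup $\Gamma$ of finite index in $Sp_{4}(\Z)$. If $e$ is not
divisible by two on any subgroup of finite index in $\Gamma$, let $b = e|_{\Gamma}$. In
the other case, replace $\Gamma$ by such a subgroup and choose $b$ with
$2b = e|_{\Gamma}$. Either way, the reduction of $b$ modulo two is non-zero on every
subgroup of finite index in $\Gamma$.

By Borel and Serre \cite{BS}, $\Gamma$ is the fundamental group of a compact
aspherical smooth manifold with boundary. Let $P$ be the product of two copies,
with the corners rounded, and let $a = b \times b$. The group $\Gamma \times \Gamma$ is
residually finite, by reduction modulo integers. Each of its subgroups of finite
index contains some $H \times H$, with $H$ of finite index in $\Gamma$. The reduction
of $a$ is non-zero on $H \times H$ by the K\"unneth theorem.
\end{proof}

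\begin{lemma}
\label{asph:20}
There is a compact manifold with boundary $W$, homotopy equivalent to $P$, such that
$\Delta(\mathrm{int}\, W)$ is the reduction of $a$ and $\partial W$ is homeomorphic to a
simplicial complex.
\end{lemma}

\begin{proof}
The class $\Delta$ is defined for topological bundles. It is additive under Whitney
sum and vanishes on vector bundles. We first find a bundle $\xi$ over $P$ for which
$\Delta(\xi)$ is the reduction of $a$. The localization of $\mathrm{G}/\TOP$ at two is a
product of Eilenberg--MacLane spaces, one of which is $K(\Z_{(2)}, 4)$, and $\Delta$ is
non-zero on a generator of $\pi_{4}(\mathrm{G}/\TOP) \cong \Z$ \cite{KS, MM}. So $a$
defines a map from $P$ to this localization which pulls $\Delta$ back to the reduction
of $a$. As $P$ is a finite complex, an odd multiple of this map, under Whitney sum,
comes from a map to $\mathrm{G}/\TOP$. Let $\xi$ be a topological $\R^{r}$-bundle,
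with a zero section, representing the resulting stable bundle.

Compactify each fibre of $\xi$ by one point and let $W$ be the mapping cylinder of the
projection of this sphere bundle. It is a $D^{r+1}$-bundle over $P$, and so is a compact
manifold homotopy equivalent to $P$. Its interior contains the total space of
$\xi \oplus \R$ over $\mathrm{int}\, P$ as an open subset, and the inclusion is a homotopy
equivalence. As $P$ is smooth, we have $\Delta(\mathrm{int}\, W) = \Delta(\xi)$.

Let $\Theta^{H}_{3}$ be the homology cobordism group of homology $3$-spheres. By Galewski
and Stern \cite{GS} and Matumoto \cite{Ma}, a closed manifold $Y$ of dimension at least
five is homeomorphic to a simplicial complex if and only if $\Delta(Y)$ lies in the image
of the map
\begin{equation}
\label{rokhlin}
H^{4}(Y; \Theta^{H}_{3}) \rightarrow H^{4}(Y; \Z/2)
\end{equation}
induced by the Rokhlin invariant. The Poincar\'e sphere has Rokhlin invariant one, so
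this image contains the reduction of every integral class. Using a collar, we see that
$\Delta(\partial W)$ is the reduction of the restriction of $a$. The conclusion follows.
\end{proof}

We close $W$ up with the reflection construction of Davis \cite{Da}, as in \cite{DH}. We
include the details because we need to know that the group remains residually finite.

\begin{prop}
\label{asph:30}
There is a closed aspherical manifold $N$, with infinite residually finite fundamental
group, which contains $\mathrm{int}\, W$ as an open subset.
\end{prop}

\begin{proof}
Triangulate $\partial W$ by a flag complex $L$, for instance a barycentric subdivision.
Let $\pi = \pi_{1}(W)$, let $\widetilde{W}$ be the universal cover and let $\widetilde{L}$ be its
boundary. This is a locally finite flag complex. Let $R$ be the right-angled Coxeter
group with one generator of order two for each vertex of $\widetilde{L}$, in which adjacent
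generators commute. Its Davis complex is a contractible cube complex. The group $R$ acts
simply transitively on the vertices and each vertex has link $\widetilde{L}$ \cite{Da2}.

Remove a small open cone about each vertex and attach a copy of $\widetilde{W}$ in its
place. Call the result $X$. Away from its vertices, the Davis complex is locally
homeomorphic to $\widetilde{L} \times \R$, so $X$ is a manifold. It is contractible, since we
have replaced contractible pieces by contractible pieces.

The group $G = R \rtimes \pi$ acts properly and cocompactly on $X$. The quotient $X/R$ is
$\widetilde{W}$ with a collar attached, and $\pi$ acts freely on it. So each non-trivial
stabilizer in $G$ is conjugate to the finite group generated by the vertices of a simplex
of $\widetilde{L}$. Define a homomorphism from $G$ to the $\Z/2$-vector space on the vertices
of $L$ by sending $\pi$ to zero and each generator of $R$ to its image in $L$. This is
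injective on all stabilizers, so its kernel $G_{0}$ acts freely. Then $N = X/G_{0}$ is a
closed aspherical manifold with fundamental group $G_{0}$. As $G_{0}$ contains $\pi$, the
manifold $N$ contains a copy of $W$.

It remains to show that $G$ is residually finite. An element outside $R$ survives in a
finite quotient of $\pi$. Let $w \neq 1$ be in $R$, written as a word in a finite set $F$ of
vertices. Only finitely many elements of $\pi$ send a vertex of $F$ to a vertex equal or
adjacent to one in $F$. Choose a normal subgroup $\pi'$ of finite index which contains none
of them except the identity. Then $F$ maps injectively into the finite complex
$\widetilde{L}/\pi'$, and its image spans the same graph. Let $R'$ be the right-angled Coxeter
group of this complex. The natural map $R \rightarrow R'$ is injective on the subgroup
generated by $F$, so $w$ survives in $R' \rtimes (\pi/\pi')$. This group is residually finite,
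since it contains the finitely generated linear group $R'$ with finite index.
\end{proof}

\begin{thm}
\label{asph:40}
For every sufficiently large $n$, there is a closed aspherical $n$-manifold $Q$ such that
\begin{enumerate}
\item $\pi_{1}(Q)$ is residually finite,
\item $Q$ is not homeomorphic to a simplicial complex,
\item the universal solenoid $\widehat{Q}$ has neither a smooth nor a PL structure.
\end{enumerate}
On the other hand, if $Q$ is any closed aspherical manifold of dimension at least five
with residually finite fundamental group, then each leaf of $\widehat{Q}$ has a smooth
structure, and so can be triangulated.
\end{thm}

\begin{proof}
Building on work of Davis, Fowler and Lafont \cite{DFL}, Lafont and Ruffoni \cite{LR}
constructed a closed aspherical manifold $N'$, of dimension at least six, which is not
homeomorphic to a simplicial complex and has residually finite fundamental group. Let $N$
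be as in Proposition \ref{asph:30} and let $Q$ be the product of $N$, $N'$ and a torus of any
dimension. The first property is clear.

The class $\Delta(Q)$ restricts to $\Delta(N')$ on the factor $N'$. The latter is not in the
image of \eqref{rokhlin}, so neither is the former. This gives the second property.

Every finite cover of $Q$ contains, as an open subset, the product of a Euclidean space with
a finite cover of $\mathrm{int}\, W$. By Lemmas \ref{asph:10} and \ref{asph:20}, its
Kirby--Siebenmann class is non-zero. So no finite cover of $Q$ has a smooth or PL structure,
and the third property follows from Theorem \ref{struct:30}.

For the last statement, each leaf is a contractible manifold of dimension at least five. Its
tangent microbundle is trivial, so it has a smooth structure by Theorem \ref{struct:40}.
\end{proof}

The space $\widehat{Q}$ is homogeneous \cite{Mc}. Thus Theorem \ref{homog:40} applies to spaces
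which admit no smooth structure of the kind assumed in \cite{CH}.

\end{document}
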